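\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{\bf A short proof of the Banach-Stone theorems\\ for realcompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Araujo's theorem that linear
biseparating maps between spaces of vector-valued continuous, bounded
continuous, or bounded uniformly continuous functions are weighted
compositions. The construction of a support map is replaced by a commutation
identity, which yields an isomorphism between the algebras of scalar functions.
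Araujo's description of the surjective linear isometries is obtained by the
same method.
\end{abstract}

\section{Introduction}

Throughout, $X$ and $Y$ are nonempty completely regular Hausdorff spaces, and
$E$ and $F$ are nonzero normed spaces over $\K$, the real or the complex field.
We write $C(X,E)$ for the continuous functions from $X$ to $E$, $C_b(X,E)$ for
the bounded ones and, if $X$ is metric, $C_b^u(X,E)$ for those that are bounded
and uniformly continuous. The letter $E$ is omitted when $E=\K$.

Linear biseparating maps between such spaces usually have the form
\[ (Tf)(y)=(Jy)\big(f(h(y))\big), \]
with $h$ a homeomorphism and each $Jy$ a linear bijection. See \cite{ABN} for
scalar functions and \cite{GJW} for compact spaces. Araujo
\cite[Theorem 2.4]{A2} proved this for $C(X,E)$ over realcompact spaces, for
$C_b(X,E)$ over realcompact spaces when $E$ and $F$ are infinite-dimensional,
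and for $C_b^u(X,E)$ over complete metric spaces. Neither continuity of $T$ nor
completeness of $E$ and $F$ is assumed. Our purpose is to give a simpler proof
of the whole of this result (Theorem~\ref{main}), and of its application to
isometries, \cite[Theorem 3.6]{A2} (Theorem~\ref{isometry}).

The proof in \cite{A2} takes $h$ from the companion paper \cite{A1}, where most
of the work is done. There each $y\in Y$ is given a support point in a
compactification of $X$. The resulting map is shown to be continuous, is
extended to a compactification of $Y$, and is inverted; then the points at
infinity are excluded. Feng and Leung \cite{FL} start instead from a
correspondence between closures of cozero sets, from which they build a
homeomorphism of the Stone-\v{C}ech compactifications; see also the survey
\cite{LT}. These constructions have the merit of applying to additive and
nonlinear maps.

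For linear maps they can be avoided. We show that a local operator commutes
with multiplication by scalar functions. Applied to the conjugate under $T$ of
an operator of pointwise rank one, this gives at once
\[ T(af)=\Phi(a)\,Tf, \]
where $\Phi$ is an isomorphism between the algebras of scalar functions. It
then remains to see that $a\mapsto\Phi(a)(y)$ is evaluation at a point of $X$.
For bounded continuous functions this is not a property of the algebras alone.

\medskip\noindent
{\bf Example} (cf.\ \cite{A1}). Both $\mathbb N$ and $\beta\mathbb N$ are
realcompact, and $C_b(\mathbb N)$ is isomorphic to $C_b(\beta\mathbb N)$,
although the two spaces are not homeomorphic.

\medskip
We shall rule out this behaviour by means of a single bounded curve in $F$ with
no cluster point at infinity.

Several ingredients have earlier sources. Multiplying a function by large
constants on rings around its zero set is a standard device, used in
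\cite[Proposition 2.3]{A2}; in Lemma~\ref{local} we turn it into an inequality.
For Banach modules over locally compact spaces, the conclusion of that lemma is
due to Leung, Ng and Wong \cite[Section 4]{LNW}. They also obtain the above
identity for biseparating maps, after constructing the homeomorphism
\cite[Theorem 5.3]{LNW}. Recovering a space by conjugating its multiplication
operators is the idea of Behrends' centralizer method \cite{B}, which is used
for isometries in \cite{A2}, and it is also familiar for vector lattices. The
new steps here are the derivation of $\Phi$ directly from disjointness
(Proposition~\ref{algebra}) and the division argument for bounded functions in
Proposition~\ref{point}.

Besides the Hahn-Banach theorem (and, in Section 3, the Alaoglu and
Krein-Milman theorems), we use two textbook facts.
\begin{itemize}
\item[(F1)] Every unital algebra homomorphism $C_b(X)=C(\beta X)\to\K$ is
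evaluation at a point of $\beta X$ (see \cite{GJ}).
\item[(F2)] $X$ is realcompact if and only if for every
$p\in\beta X\setminus X$ there is a continuous $u:\beta X\to[0,1]$ with
$u(p)=0$ and $u>0$ on $X$ \cite[Theorem 3.11.10]{En}.
\end{itemize}

For a function $f$ we put $|f|(x):=\|f(x)\|$ and $c(f):=\{x:f(x)\neq0\}$, and
we write $f\perp g$ if $c(f)\cap c(g)=\emptyset$. The constant function with
value $e$ is $\widehat e$, and $M_a$ is the operator $f\mapsto af$.

\begin{definition}
A linear bijection $T$ between function spaces is {\em biseparating} if
$f\perp g\iff Tf\perp Tg$. A linear map $S$ of a function space into itself is
{\em local} if $f\perp g$ implies $Sf\perp g$.
\end{definition}

\section{Description of linear biseparating maps}

In this section the symbol $A$ has one of three meanings.
\begin{itemize}
\item {\bf Situation 1.} $A=C$, and $X$, $Y$ are realcompact.
\item {\bf Situation 2.} $A=C_b$, the spaces $X$, $Y$ are realcompact, and $E$,
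$F$ are infinite-dimensional.
\item {\bf Situation 3.} $A=C_b^u$, and $X$, $Y$ are complete metric spaces.
\end{itemize}

In each case $A(X,E)$ is a module over the algebra $A(X)$, and the sets $c(a)$,
$a\in A(X)$, form a base for the topology of $X$. Moreover:
\begin{itemize}
\item[$(*)$] If $f\in A(X,E)$, and $\theta:(0,\infty)\to\R$ is continuous with
$t\theta(t)\to0$ as $t\to0$, then $\theta(|f|)f$, taken to be $0$ off $c(f)$,
belongs to $A(X,E)$.
\end{itemize}
Indeed, $e\mapsto\theta(\|e\|)e$ tends to $0$ at $0$, and is bounded and
uniformly continuous on each shell $0<\delta\le\|e\|\le r$. Hence it is bounded
and uniformly continuous on each ball.

\begin{lemma}\label{local}
If $S:A(X,E)\to A(X,E)$ is local, then $S(af)=a\,Sf$ for all $a\in A(X)$ and
$f\in A(X,E)$.
\end{lemma}

\begin{proof}
If $f$ vanishes near $x$, there is $g\perp f$ with $g(x)\ne0$, so $(Sf)(x)=0$.
Thus the value $(Sf)(x)$ depends only on the restriction of $f$ to any
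neighborhood of $x$.

Let $s_1:\R\to\R$ be the continuous staircase that equals $n+1$ on
$[n,n+\frac23]$, $n\in\mathbb Z$, and is affine in between. Put
$s_2(t):=s_1(t+\frac12)-\frac12$. Then $t\le s_i(t)\le t+1$, and every $t$ has
a neighborhood on which $s_1$ or $s_2$ is constant.

Given $f\in A(X,E)$, the functions $g_i:=s_i(|f|^{-1/2})f$ are in $A(X,E)$ by
$(*)$. Near a point $x\in c(f)$, one of them equals $\sigma f$ for a constant
$\sigma\ge\|f(x)\|^{-1/2}$, and then $(Sg_i)(x)=\sigma\,(Sf)(x)$. Therefore
\[ |Sf|\le |f|^{1/2}\big(|Sg_1|+|Sg_2|\big) \]
on $c(f)$. This extends by continuity to the closure of $c(f)$, outside which
$Sf$ vanishes. So $f(x)=0$ implies $(Sf)(x)=0$, for all $f$ and $x$. Apply this
to $af-a(x)f$.
\end{proof}

\begin{definition}
A linear bijection $T:A(X,E)\to A(Y,F)$ is {\em semilinear} if
\[ \{TM_aT^{-1}:a\in A(X)\}=\{M_b:b\in A(Y)\}. \]
\end{definition}

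Since $a\mapsto M_a$ is an injective algebra homomorphism, this means that
there is an algebra isomorphism $\Phi:A(X)\to A(Y)$ such that
\begin{equation}\label{phi}
T(af)=\Phi(a)\,Tf\qquad(a\in A(X),\ f\in A(X,E)).
\end{equation}
Note that $a\ge0$ if and only if $a-z$ is invertible for every
$z\in\K\setminus[0,\infty)$. Hence $\Phi$ and $\Phi^{-1}$ preserve nonnegative
functions, and so also real functions and inequalities between them.

\begin{proposition}\label{algebra}
Every linear biseparating map $T:A(X,E)\to A(Y,F)$ is semilinear.
\end{proposition}

\begin{proof}
Fix $w\in F$ and a continuous functional $\lambda$ on $F$ with $\lambda(w)=1$,
and let $f_0:=T^{-1}\widehat w$. Given $f\in A(X,E)$, the operator
$Rg:=(\lambda\circ g)\,Tf$ on $A(Y,F)$ is local. As $T$ preserves $\perp$ in
both directions, $S:=T^{-1}RT$ is local too. Also $Sf_0=f$. By
Lemma~\ref{local},
\[ T(af)=T(a\,Sf_0)=TS(af_0)=RT(af_0)=\big(\lambda\circ T(af_0)\big)\,Tf. \]
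The function $b:=\lambda\circ T(af_0)\in A(Y)$ does not depend on $f$, so
$TM_aT^{-1}=M_b$. The same argument for $T^{-1}$ gives the other inclusion.
\end{proof}

For Situation 3 we need a classical lemma of Efremovich, whose proof we recall.

\begin{lemma}\label{metric}
Let $(x_n)$ and $(x_n')$ be sequences in a metric space $X$. If
$a(x_n)-a(x_n')\to0$ for every $a\in C_b^u(X)$, then $d(x_n,x_n')\to0$.
\end{lemma}

\begin{proof}
Otherwise we may assume that $d(x_n,x_n')\ge3r>0$ for all $n$. If an open ball
$B(z,r)$ meets $\{x_n,x_n'\}$ for infinitely many $n$, then
$a:=\min\{2r,d(\cdot,z)\}$ satisfies $|a(x_n)-a(x_n')|\ge r$ for those $n$. If
there is no such ball, pass to a subsequence in which each pair is at distance
at least $r$ from all the earlier pairs. Then
$a:=\min\{r,\inf_n d(\cdot,x_n)\}$ is $0$ at each $x_n$ and $r$ at each $x_n'$.
Both cases contradict the hypothesis.
\end{proof}

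\begin{proposition}\label{point}
Let $T:A(X,E)\to A(Y,F)$ be semilinear, and let $y\in Y$. Then there is
$x\in X$ such that $\Phi(a)(y)=a(x)$ for all $a\in A(X)$.
\end{proposition}

\begin{proof}
Put $\chi(a):=\Phi(a)(y)$. In Situations 1 and 2, by (F1), the restriction of
$\chi$ to $C_b(X)$ is evaluation at some $p\in\beta X$. If $p\in X$ we are
done, because each $a$ is the quotient of the bounded functions $a/(1+|a|)$ and
$1/(1+|a|)$. If not, (F2) gives $u\in C_b(X)$ with
\[ 0<u\le1,\qquad \chi(u)=0. \]
We show that no such $u$ exists.

\smallskip
{\em Situation 1.} Here $u$ is invertible in $A(X)$, so $\chi(u)\neq0$.

\smallskip
{\em Situation 2.} Let $v:=\Phi(u)$, so that $0\le v\le1$ and $v(y)=0$. Since
$u$ is not a zero divisor, neither is $v$, and so $c(v)$ is dense in $Y$.
Consequently $1/v$ is unbounded on $U\cap c(v)$ for every neighborhood $U$ of
$y$.

Choose unit vectors $e_n\in F$ with $\dist(e_n,V_{n-1})=1$, where $V_0=\{0\}$
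and $V_n$ is the span of $e_1,\dots,e_n$. (Take a vector outside $V_{n-1}$,
subtract a nearest point of $V_{n-1}$, and normalize.) Join them by the curve
\[ \gamma(n+s):=(1-s)e_n+se_{n+1}\qquad(n\ge1,\ 0\le s\le1). \]
As $\dist(\gamma(n+s),V_{n-1})\ge\max\{s,1-2s\}\ge\frac13$, we have
$\|\gamma(t)-\gamma(t')\|\ge\frac13$ whenever $|t-t'|\ge2$. So the bounded
continuous function $G:=\gamma(1/v)$ on $c(v)$ has oscillation at least
$\frac13$ in every neighborhood of $y$. We shall reach a contradiction by
extending $G$ continuously to $Y$.

If $b\in C_b(Y)$ vanishes off $c(v)$, then $bG$, extended by zero, belongs to
$C_b(Y,F)$. In particular we may define
\[ k:=\frac{T^{-1}(vG)}{u}\in C(X,E). \]
For any such $b$, and $a:=\Phi^{-1}(b)$, applying $T^{-1}$ to
$b\,(vG)=v\,(bG)$ and dividing by $u$ gives $ak=T^{-1}(bG)$. Thus $ak$ is
bounded.

It follows that $k$ is bounded. Otherwise take $x_n\in X$ with
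$\|k(x_n)\|\ge4^n$, and let
\[ b:=\sum_{n=1}^\infty 2^{-n}\frac{v}{v+u(x_n)}. \]
Applying $\Phi^{-1}$ to $(v+u(x_n))\,b\ge2^{-n}v$ and evaluating at $x_n$, we
get $a(x_n)\ge2^{-n-1}$, which makes $ak$ unbounded.

So $Tk$ is defined, and $v\,Tk=T(uk)=vG$. Hence $Tk$ is a continuous extension
of $G$, which is the desired contradiction.

\smallskip
{\em Situation 3.} Let $v:=\min\{1,d(\cdot,y)\}$ and $u:=\Phi^{-1}(v)$. Then
$u$ is nonnegative and not invertible, so $u(x_n)\to0$ for some sequence
$(x_n)$ in $X$. Take a real $a\in A(X)$ and $\varepsilon>0$. Since $\Phi(a)$ is
bounded and continuous at $y$, there is a constant $N$ with
$\pm(\Phi(a)-\chi(a))\le\varepsilon+Nv$. Applying $\Phi^{-1}$ gives
$|a-\chi(a)|\le\varepsilon+Nu$. Thus $a(x_n)\to\chi(a)$ for all real, and hence
for all, $a\in A(X)$. By Lemma~\ref{metric}, applied to pairs of subsequences,
$(x_n)$ is a Cauchy sequence. Its limit is the required point.
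\end{proof}

\begin{theorem}[Araujo]\label{main}
Let $T:A(X,E)\to A(Y,F)$ be a linear biseparating map. There are a
homeomorphism $h$ of $Y$ onto $X$ and linear bijections $Jy:E\to F$, $y\in Y$,
such that
\[ (Tf)(y)=(Jy)\big(f(h(y))\big)\qquad(f\in A(X,E),\ y\in Y). \]
In Situation 3, $h$ and $h^{-1}$ are uniformly continuous. The same conclusions
hold for every semilinear $T$.
\end{theorem}

\begin{proof}
By Proposition~\ref{algebra} it suffices to treat semilinear $T$.
Proposition~\ref{point}, applied to $T$ and $T^{-1}$, gives maps $h:Y\to X$ and
$h':X\to Y$ with $\Phi(a)=a\circ h$ and $\Phi^{-1}(b)=b\circ h'$. They are
mutually inverse because the algebras separate points. The preimage of $c(a)$
under $h$ is the open set $c(\Phi(a))$, so $h$ is continuous. In Situation 3,
if $d(y_n,y_n')\to0$, then $a(h(y_n))-a(h(y_n'))\to0$ for all $a\in A(X)$,
since $\Phi(a)$ is uniformly continuous. So $h$ is uniformly continuous by
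Lemma~\ref{metric}. The same applies to $h'$.

Define the linear map $Jy$ by $(Jy)(e):=(T\widehat e\,)(y)$. By $(*)$, every
$g\in A(X,E)$ factors as $g=|g|^{1/2}g_1$ with $|g|^{1/2}\in A(X)$ and
$g_1\in A(X,E)$. By (\ref{phi}),
\[ (Tg)(y)=\|g(h(y))\|^{1/2}\,(Tg_1)(y), \]
which is zero if $g(h(y))=0$. Taking $g=f-\widehat{f(h(y))}$ gives the formula
for $T$.

Symmetrically, $(T^{-1}g)(h(y))=(Ky)(g(y))$ for $g\in A(Y,F)$, where
$(Ky)(w):=(T^{-1}\widehat w)(h(y))$. Applying $T^{-1}T$ and $TT^{-1}$ to
constant functions shows that $Ky$ is the inverse of $Jy$.
\end{proof}

\section{An application to surjective linear isometries}

Now $E$ and $F$ are Banach spaces, we are in Situation 2 or 3, and the function
spaces carry the supremum norm. We follow the centralizer method of \cite{B}
and \cite{A2}. It yields semilinearity directly, so there is no need to prove
first that an isometry is biseparating.

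For a Banach space $B$, let $\Ext B$ be the set of extreme points of the dual
unit ball. This set separates the points of $B$.

\begin{definition}
A bounded operator $S$ on $B$ is a {\em multiplier} if for each $q\in\Ext B$
there is a scalar $\mu_S(q)$ with $q\circ S=\mu_S(q)\,q$. The {\em centralizer}
$Z(B)$ consists of the multipliers $S$ such that $\overline{\mu_S}=\mu_{S^*}$
for some multiplier $S^*$. We call a multiplier {\em real} if $\mu_S$ is
real-valued.
\end{definition}

The real multipliers form a real vector space which contains the identity and
is contained in $Z(B)$.

\begin{lemma}\label{mult}
If $Z(E)$ is one-dimensional, the real multipliers of $A(X,E)$ are exactly the
operators $M_a$ with $a\in A(X)$ real.
\end{lemma}

\begin{proof}
To see that such an $M_a$ is a real multiplier, we may assume $0\le a\le1$.
Given $q\in\Ext A(X,E)$, put $q_1:=q\circ M_a$ and $q_2:=q\circ M_{1-a}$. Since
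$\|af+(1-a)g\|\le1$ for $f,g$ in the unit ball, $\|q_1\|+\|q_2\|\le1$. As
$q=q_1+q_2$ has norm one, equality holds, and extremality gives
$q_1=\|q_1\|\,q$.

For the converse, fix $x\in X$ and $p\in\Ext E$. We first check that the
functional $P(f):=p(f(x))$ is in $\Ext A(X,E)$. Suppose that $\|P\pm q\|\le1$.
Take $f$ with $\|f\|\le1$ and $f(x)=0$, take $e\in E$ with $\|e\|\le1$, and put
$g:=(1-|f|)\,\widehat e$. Then $\|g\pm f\|\le1$, so
\[ 2\,|p(e)+q(f)|=|(P+q)(g+f)+(P-q)(g-f)|\le2. \]
The supremum over $e$ gives $1+|q(f)|\le1$. Thus $q$ annihilates the functions
vanishing at $x$. It also annihilates the constants, because
$r(e):=q(\widehat e\,)$ satisfies $\|p\pm r\|\le1$ and $p$ is extreme. Hence
$q=0$, as required.

If $S$ is a real multiplier, we therefore have
\[ p\big((Sf)(x)\big)=\mu(p,x)\,p\big(f(x)\big)\qquad(f\in A(X,E)) \]
with $\mu(p,x)$ real. Taking $f$ constant shows that
$e\mapsto(S\widehat e\,)(x)$ is a real multiplier of $E$, and so a scalar
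multiple of the identity. Thus $\mu(p,x)=a(x)$ does not depend on $p$, and
$Sf=af$ for all $f$. Finally, $a=\lambda\circ S\widehat e\in A(X)$ for any
$e\in E$ and any continuous functional $\lambda$ with $\lambda(e)=1$.
\end{proof}

\begin{theorem}[Araujo]\label{isometry}
Suppose that $Z(E)$ and $Z(F)$ are one-dimensional. Then every surjective
linear isometry $T:A(X,E)\to A(Y,F)$ satisfies the conclusions of
Theorem~\ref{main}. Moreover each $Jy$ is an isometry of $E$ onto $F$, and $J$
is continuous for the strong operator topology.
\end{theorem}

\begin{proof}
The map $q\mapsto q\circ T$ is a bijection of $\Ext A(Y,F)$ onto
$\Ext A(X,E)$. So $S\mapsto TST^{-1}$ is a bijection between the real
multipliers of the two spaces. By Lemma~\ref{mult}, on taking $\K$-linear
spans, $T$ is semilinear, and Theorem~\ref{main} applies. The formulas
\[ (Jy)(e)=(T\widehat e\,)(y),\qquad (Jy)^{-1}(w)=(T^{-1}\widehat w)(h(y)) \]
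show that $Jy$ and its inverse are contractions, and that $y\mapsto(Jy)(e)$ is
continuous for each $e\in E$.
\end{proof}

\end{document}
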